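\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Cay}{\operatorname{Cay}}

\title{A short proof of Yip's bound on the clique number of cyclotomic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yip proved that if $q$ is an odd power of a prime $p$ and $S$ is a symmetric subset of $\F_q^*$ with $S/S\neq\F_q^*$, then every clique of $\Cay(\F_q^+;S)$ has at most $\sqrt{|S/S|}+\sqrt{q/p}$ vertices. We give a short, self-contained proof of the precise form of this theorem, and of the underlying bound on the number of directions determined by a Cartesian product. One explicit polynomial in one variable takes the place of the R\'edei polynomial and Sz\H{o}nyi's extension, and no factorization over the algebraic closure is needed. The resulting bound is slightly stronger. It also gives the exact clique number of a family of generalized Paley graphs, which previously required a separate argument.
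\end{abstract}

\maketitle

\section{Introduction}

In this paper $p$ denotes a prime and $\F_q$ a finite field of characteristic $p$, with additive group $\F_q^+$ and multiplicative group $\F_q^*$.

For $S\subseteq\F_q^*$ with $S=-S$, the \emph{Cayley graph} $\Cay(\F_q^+;S)$ joins two elements of $\F_q$ whenever their difference lies in $S$. A \emph{clique} is thus a set $C$ with $C-C\subseteq S\cup\{0\}$. The largest size of a clique in a graph $X$ is its \emph{clique number} $\omega(X)$. The Cayley graph is \emph{cyclotomic} if $S$ is a union of cosets of a subgroup of $\F_q^*$. If $S$ is the subgroup of index $d\geq 2$, it is the \emph{generalized Paley graph} $GP(q,d)$.

When $S/S\neq\F_q^*$, a pigeonhole argument bounds the clique number by $\sqrt q$. For generalized Paley graphs of prime order, Hanson and Petridis \cite{HP} lowered this to $\sqrt{p/d}+1$ by Stepanov's method. Yip then obtained a bound of the same quality over all fields of non-square order and for general $S$. Our aim is to give a simpler proof of his theorem.

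\begin{thm}[{\cite[Theorem 1.2]{Yip}}]\label{thm:Cayley}
Let $q$ be an odd power of $p$, and let $X=\Cay(\F_q^+;S)$, where $S=-S\subseteq\F_q^*$ and $S/S\neq\F_q^*$. Assume that $S\neq\emptyset$ if $q=p$, and that $|S|\geq 2$ if $q=8$. Then
\[
\omega(X)<
\begin{cases}
\sqrt{|S/S|}+1 & \text{if } q=p,\\
\sqrt{|S/S|}+\sqrt{q/p}-1 & \text{if } q\neq p.
\end{cases}
\]
\end{thm}

The two assumptions on $|S|$ are not stated in \cite{Yip}, but they are necessary: in each excluded case both sides are equal to $|S|+1$.

For a subgroup $S$ we have $S/S=S$, so the theorem gives $\omega(GP(q,d))\leq\sqrt{q/d}+\sqrt{q/p}$ for non-square $q$. In one family Yip found the exact value, using a second argument based on a prime power version of the Hanson--Petridis bound and on Kummer's theorem. Here it follows from the same inequality as Theorem~\ref{thm:Cayley}.

\begin{thm}[{\cite[Theorem 1.5]{Yip} for odd $p$}]\label{thm:exact}
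If $d\mid p^2+p+1$ and $d>p$, then $\omega(GP(p^3,d))=p$.
\end{thm}

Both theorems come from counting directions. For $A,B\subseteq\F_q$, put
\[
D(A,B)=\left\{\frac{b-b'}{a-a'} : a,a'\in A,\ a\neq a',\ b,b'\in B\right\}\subseteq\F_q .
\]
This is the set of non-vertical directions determined by $A\times B$ in the affine plane $AG(2,q)$. The study of direction sets goes back to R\'edei \cite{Redei}, whose method was adapted by Sz\H{o}nyi \cite{S96,S99} to sets of fewer than $q$ points. Di Benedetto, Solymosi, and White \cite{DSW} applied it to Cartesian products over $\F_p$ and recovered the Hanson--Petridis bound. Yip extended their result to $\F_q$, partially in \cite{Y21} and then in \cite[Theorem 1.7]{Yip}. We prove the following slightly sharper form of the last result.

\begin{thm}\label{thm:D}
Let $A,B\subseteq\F_q$ have sizes $m\geq2$ and $n\geq 2$, respectively. If $D(A,B)\neq\F_q$, then $mn\leq q$, and there is $e\in\{1,p,p^2,\ldots\}$ such that $en\leq q$ and
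\[
|D(A,B)|\geq e+ne\left\lfloor\frac{m-1}{e}\right\rfloor\geq mn-e(n-1).
\]
\end{thm}

The proofs in \cite{DSW,Y21,Yip} form the two-variable R\'edei polynomial of the whole grid, multiply it by Sz\H{o}nyi's extension polynomial, and study the coefficients of the product. We begin instead with the degree $k$ of the remainder of $x^q$ modulo $\prod_{b\in B}(x-b)^m$, and then \emph{discard all but $k+1$ points of the grid}. For exactly this many points, a single explicit polynomial of degree at most $q-k$ is nonzero at $0$ and vanishes at every undetermined direction. Hence $|D(A,B)|\geq k$, and one differentiation bounds $k$ from below. Remark~\ref{rem:compare} explains which ingredients come from earlier work.

\medskip

\textbf{Notation.} We write $C-C=\{c-c':c,c'\in C\}$ and $S/S=\{s/s':s,s'\in S\}$. The \emph{complete homogeneous symmetric polynomial} $h_j(z_0,\ldots,z_k)$ is the sum of all monomials of degree $j$ in $z_0,\ldots,z_k$; in particular, $h_0=1$.

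\textbf{Structure of the paper.} Section~\ref{sec:D} contains the proof of Theorem~\ref{thm:D}. Theorems~\ref{thm:Cayley} and~\ref{thm:exact} are derived from it in Sections~\ref{sec:Cayley} and~\ref{sec:exact}. None of the proofs relies on a cited result.

\section{A short proof of the bound on direction sets}\label{sec:D}

We need one lemma, a form of the classical formula for the divided differences of a monomial.

\begin{lem}\label{lem:h}
Let $0\leq k\leq q$, let $z_0,\ldots,z_k\in\F_q$ be not necessarily distinct, and let $g\in\F_q[x]$ have degree at most $k$. If $\prod_{i=0}^k(x-z_i)$ divides $x^q-g(x)$, then the coefficient $g_k$ of $x^k$ in $g$ equals $h_{q-k}(z_0,\ldots,z_k)$.
\end{lem}

\begin{proof}
Expanding each $(x-z_i)^{-1}$ as a formal geometric series in $1/x$ gives
\[
\frac{x^q-g(x)}{\prod_{i=0}^k(x-z_i)}=\big(x^q-g(x)\big)\sum_{j\geq0}h_j(z_0,\ldots,z_k)\,x^{-k-1-j}.
\]
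The coefficient of $x^{-1}$ is $0$ on the left, which is a polynomial, and $h_{q-k}(z_0,\ldots,z_k)-g_k$ on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Write $D=D(A,B)$. Let $f$ be the remainder of $x^q$ on division by $\prod_{b\in B}(x-b)^m$, and let $k=\deg f$. Then $k<mn$ and $k\leq q$. Also $k\geq2$, because $f(b)=b^q=b$ for all $b\in B$, while $f\neq x$ since $x^q-x$ has no repeated root.

\smallskip
\emph{Step 1: $|D|\geq k$.} Choose any $k+1$ distinct points $(a_0,b_0),\ldots,(a_k,b_k)$ of $A\times B$, and set
\[
\psi(y)=h_{q-k}(b_0-a_0y,\ldots,b_k-a_ky).
\]
Each element of $B$ occurs at most $m$ times among the $b_i$, so $\prod_i(x-b_i)$ divides $x^q-f$. By Lemma~\ref{lem:h}, $\psi(0)$ is the leading coefficient of $f$, so $\psi\neq0$. If $y\in\F_q\setminus D$, then the elements $b_i-a_iy$ are distinct, so $\prod_i\big(x-(b_i-a_iy)\big)$ divides $x^q-x$. As $k\geq2$, the lemma with $g=x$ gives $\psi(y)=0$. Therefore $q-|D|\leq\deg\psi\leq q-k$, that is,
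\[
k\leq|D|<q.
\]
In particular $f\neq x^q$, so $mn\leq q$.

\smallskip
\emph{Step 2: a lower bound on $k$.} Write $f=u^e$, where $u\in\F_q[x]$ and the power $e$ of $p$ is as large as possible. Then $u'\neq0$, because a polynomial over $\F_q$ with zero derivative is a $p$-th power. Since $e\leq k<q$, the polynomial $v=x^{q/e}-u$ satisfies
\[
\deg v=q/e,\qquad v^e=x^q-f,\qquad v'=-u'.
\]
Each $b\in B$ is thus a root of $v$ of multiplicity at least $\lceil m/e\rceil$, which shows that $n\leq q/e$. It also follows that $u'$ vanishes at each $b\in B$ to order at least $\lceil m/e\rceil-1=\lfloor(m-1)/e\rfloor$. Hence
\[
\frac ke-1\geq\deg u'\geq n\left\lfloor\frac{m-1}{e}\right\rfloor .
\]
Together with Step 1, this is the first inequality of the theorem. The second holds because $e\lfloor(m-1)/e\rfloor\geq m-e$.
\end{proof}

\begin{rem}\label{rem:compare}
Comparing one direction with the undetermined ones through $x^q-x$ is the idea of R\'edei and Sz\H{o}nyi, and using the horizontal direction of a grid is the idea of \cite{DSW}. The inequality in Step 1 is implicit in \cite{Yip}. It also follows from a lemma of Fancsali, Sziklai, and Tak\'ats \cite[Lemma 15]{FST}, who divide $x^q-x$ by the two-variable R\'edei polynomial. Symmetric functions closely related to $\psi(0)$ are computed in \cite[Section 2.2]{Y21}. Extracting a $p$-power root before differentiating, as in Step 2, is a standard device for lacunary polynomials; see \cite{Redei}, \cite[Lemma 16]{FST}, and \cite{Yip}.

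What we believe to be new is the proof of Step 1. Once only $k+1$ points remain, the coefficient that matters is the top coefficient of a remainder, and Lemma~\ref{lem:h} gives it in closed form. This removes Sz\H{o}nyi's extension polynomial and the degree bounds attached to it, which \cite{Yip} quotes from the literature. It also makes a separate proof of the $\sqrt q$ bound unnecessary. Step 2 looks only at the points of $B$, whereas \cite{Yip} factors the lacunary polynomial over $\overline{\F_q}$ and has to estimate the number of its other roots.
\end{rem}

Yip's bound on directions follows at once.

\begin{cor}[{\cite[Theorem 1.7]{Yip}}]
Let $A,B\subseteq\F_q$ have sizes $m,n\geq2$ with $mn\leq q$. Let $p^{s_1}$ and $p^{s_2}$ be the largest powers of $p$ not exceeding $q/n$ and $q/m$, respectively. Counting the vertical direction, $A\times B$ determines at least
\[
mn-\min\{p^{s_1}(n-1),\,p^{s_2}(m-1)\}+1
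\]
directions.
\end{cor}

\begin{proof}
The number of directions is $|D(A,B)|+1$. We have $|D(A,B)|\geq mn-p^{s_1}(n-1)$: this is clear if $D(A,B)=\F_q$, and otherwise it follows from Theorem~\ref{thm:D}, since $e\leq p^{s_1}$. Exchanging the two coordinates preserves the number of directions and gives the other bound.
\end{proof}

\section{Application to cliques in Cayley graphs}\label{sec:Cayley}

We now apply Theorem~\ref{thm:D} to the square of a clique, as in \cite{DSW,Yip}.

\begin{proof}[Proof of Theorem~\ref{thm:Cayley}]
Put $Q=\sqrt{q/p}$, which is a power of $p$, and put $\sigma=|S/S|$. Let $C$ be a clique of size $n=\omega(X)$. Note that $\sigma\geq|S|\geq n-1$.

Suppose that $n>Q$. Since $D(C,C)\subseteq(S/S)\cup\{0\}\neq\F_q$, Theorem~\ref{thm:D} applies with $A=B=C$. It gives $n^2\leq q$ and a power $e$ of $p$ with $e\leq q/n<pQ$. Thus $e\mid Q$, and
\begin{equation}\label{eq:main}
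\sigma+1\geq e+ne\left\lfloor\frac{n-1}{e}\right\rfloor\geq n^2-Q(n-1).
\end{equation}
Rearranging, we obtain
\begin{equation}\label{eq:quad}
(n-1)(n+1-Q)\leq\sigma .
\end{equation}
Inequality \eqref{eq:quad} also holds when $n\leq Q$, because $\sigma\geq n-1$.

It remains to read off the strict inequalities. If $Q=1$, then $q=p$ and $n\geq 2$, so \eqref{eq:quad} gives $(n-1)^2<\sigma$. If $Q=2$, then $q=8$. Here $n>2$ would force $n^2\leq8$, so $n\leq2<\sqrt\sigma+1$, as $\sigma\geq|S|\geq2$. Finally, let $Q\geq3$ and put $t=n+1-Q$, so that $t<n-1$. We must show that $t<\sqrt\sigma$, which is clear for $t<0$. If $t=0$, then $\sigma\geq n-1>0$. If $t>0$, then $t^2<(n-1)t\leq\sigma$ by \eqref{eq:quad}.
\end{proof}

\section{Generalized Paley graphs with a subfield as a maximum clique}\label{sec:exact}

Keeping the integer part in \eqref{eq:main} gives more information when the clique number is close to $\sqrt{q/p}$.

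\begin{prop}\label{prop:round}
Let $q$ be an odd power of $p$ and put $Q=\sqrt{q/p}$. Suppose that $S=-S\subseteq\F_q^*$ and $S/S\neq\F_q^*$. Then $n=\omega(\Cay(\F_q^+;S))$ satisfies
\[
|S/S|\geq nQ\left\lfloor\frac{n-1}{Q}\right\rfloor .
\]
In particular, $n\leq Q$ whenever $|S/S|<Q(Q+1)$.
\end{prop}

\begin{proof}
The right-hand side is zero if $n\leq Q$. If $n>Q$, then \eqref{eq:main} holds with $e\mid Q$, since its proof did not use the assumptions on $|S|$. Now $e\lfloor(n-1)/e\rfloor$ is the largest multiple of $e$ not exceeding $n-1$, so it is at least $Q\lfloor(n-1)/Q\rfloor$. This proves the inequality, whose right-hand side is at least $Q(Q+1)$ when $n>Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $S$ be the subgroup of index $d$ in $\F_{p^3}^*$. Its order $(p^3-1)/d$ is a multiple of $p-1$, so $\F_p^*\subseteq S$. Hence $S=-S$ and $\F_p$ is a clique, as observed in \cite{BDR}. On the other hand, $|S/S|=(p^3-1)/d<p^2$. By Proposition~\ref{prop:round} with $Q=p$, no clique has more than $p$ elements.
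\end{proof}

\end{document}
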